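\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem*{introthm*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\kk}{\Bbbk}
\renewcommand{\l}{\lambda}
\newcommand{\s}{\sigma}
\newcommand{\lt}{{\leftarrow t}}
\newcommand{\rt}{{\rightarrow t}}

\begin{document}

\title[Symbolic Powers of GL-Invariant Ideals by Restriction]{Symbolic Powers of GL-Invariant Ideals\\ by Restriction to a Smaller Matrix}
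\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bisui and Seceleanu described the generalized symbolic powers of the GL-invariant ideals of a generic matrix and proved that the symbolic Rees algebras are Noetherian. They also computed the Waldschmidt constants and, under a hypothesis on Rees valuations, the asymptotic resurgence. We give a short proof of all four statements by restricting functions to block diagonal matrices with an identity block. The proof needs no tableau constructions, primary decompositions or polyhedra.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s: intro}

Fix a field $\kk$ of characteristic zero and integers $1\leq r\leq n$. The polynomial ring $R=\kk[X]$ in the entries of a generic $r\times n$ matrix carries the action $X\mapsto A^{-1}XB$ of
\[
G=\GL_r(\kk)\times\GL_n(\kk).
\]
Our subject is the powers of the ideals that $G$ preserves.

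Let $H_r$ be the set of Young diagrams with at most $r$ columns. Each $\s\in H_r$ labels an irreducible summand of $R$, which generates an ideal $I_\s$, and the nonzero invariant ideals are the sums $I_\Sigma=\sum_{\s\in\Sigma}I_\s$ over nonempty sets $\Sigma\subseteq H_r$. The diagram with a single row of length $t$ gives the prime ideal $D_t$ of $t\times t$ minors. This theory is due to De Concini, Eisenbud and Procesi \cite{DEP}. Products of invariant ideals were later found by Whitehead \cite{Whi}, and their saturations by Raicu \cite[Lemma 2.3]{Rai}.

Bisui and Seceleanu \cite{BS} recently studied the \emph{generalized symbolic powers}
\[
I^{(m)_t}=I^mR_{D_t}\cap R
\]
of an arbitrary invariant ideal, together with their Waldschmidt constant and asymptotic resurgence. These two invariants were brought to the containment problem in \cite{BH} and \cite{GHV}. The sequel \cite{BMMSS} treats products of rank ideals in determinantal rings by standard monomial methods, which do not cover general $I_\Sigma$.

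We reprove the main theorem of \cite{BS}, stated below. Its parts are Corollary~\ref{cor: formula} and Theorems~\ref{thm: Rees}, \ref{thm: Waldschmidt} and \ref{thm: resurgence}, in that order. The operations on diagrams are defined in Notation~\ref{not: diagrams}, and $\alpha(J)$ is the least degree of a nonzero form in $J$.

\begin{introthm*}[Bisui--Seceleanu]
Let $\Sigma\subseteq H_r$ be nonempty, let $1\leq t\leq r$, and write $I=I_\Sigma$.
\begin{enumerate}
\item For all $m\geq1$,
\[
I^{(m)_t}=\sum_{\l\in\Lambda_m(\Sigma)}I_{\l_{\geq t}}=\sum_{\l\in\Lambda_m(\Sigma_\lt)}I_{\l_\rt}.
\]
Here $\l\in\Lambda_m(\Sigma)$ means that the Littlewood--Richardson coefficient $c^{\l^\vee}_{{\s^{(1)}}^\vee,\ldots,{\s^{(m)}}^\vee}$ is nonzero for some $\s^{(1)},\ldots,\s^{(m)}\in\Sigma$.
\item The algebra $\mathcal R_s^t(I)=\bigoplus_{m\geq0}I^{(m)_t}T^m$ is finitely generated over $R$, hence Noetherian.
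\item The Waldschmidt constant is
\[
\widehat\alpha^t(I):=\lim_{m\to\infty}\frac{\alpha(I^{(m)_t})}{m}=\frac{r\,\gamma_t(\Sigma)}{r-t+1}.
\]
\item If $\gamma_t(\Sigma)>0$ and each Rees valuation of $I$ is the $D_j$-adic order for some $j$, then
\[
\widehat\rho(I^{(\bullet)_t},I^\bullet):=\sup\Big\{\frac ab : I^{(ak)_t}\not\subseteq I^{bk}\text{ for }k\gg0\Big\}=\frac{(r-t+1)\gamma_1(\Sigma)}{r\,\gamma_t(\Sigma)}.
\]
\end{enumerate}
\end{introthm*}

Our proof is built on the homomorphism $\pi$ that sends $X$ to $\left(\begin{smallmatrix}1_{t-1}&0\\0&Y\end{smallmatrix}\right)$, where $Y$ is a smaller generic matrix. Theorem~\ref{thm: criterion} reads $I^{(m)_t}$ off from the ordinary power $\pi(I)^m$. It takes the place of the primary decompositions and successive pivot localizations of \cite[\S3]{BS}, and it gives both formulas in (1) at once. For (3), we replace the counts in Yamanouchi fillings by a comparison of average column heights, and the nonvanishing theorem in the appendix of \cite{BS} by a top exterior power. (That theorem says more than (3) requires, and we do not reprove it.) Part (4) then follows without Newton polyhedra or the resurgence formula of \cite{HKNN}. Part (2) uses one semigroup instead of two, and does not need Gordan's lemma.

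Several ideas are borrowed. Reducing to a smaller matrix and using a semigroup of diagrams for (2) both come from \cite{BS}. The first formula in (1) also follows by combining the results of Whitehead and Raicu. Multiplying isotypic components by means of matrix coefficients is classical; see \cite[\S2]{GH} and \cite[Proposition 4]{Tim}. The top exterior power is used in the same way in \cite[proof of Lemma 1]{Tim}. Lemma~\ref{lem: semigroup} is a case of the Had\v{z}iev--Grosshans theorem \cite{Had,Gro}, and we include its usual deduction from Hilbert's theorem. The passage through integral closures in (4) follows \cite{DFMS}. Our contribution is the shorter route; the proofs rely only on textbook facts, stated where they are introduced.

Section~\ref{s: prelim} fixes notation and background. Symbolic powers are computed in Section~\ref{s: symbolic}, the two asymptotic invariants in Section~\ref{s: asymptotic}, and finite generation is proved in Section~\ref{s: Rees}.

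\section{Preliminaries}\label{s: prelim}

We keep the conventions of \cite{DEP,BS}, in which rows of diagrams record sizes of minors.

\subsection{Young diagrams}

A diagram $\l$ has rows $\l_1\geq\l_2\geq\cdots$, size $|\l|$ and conjugate $\l^\vee$. The empty diagram is allowed.

\begin{notation}\label{not: diagrams}
The diagram $\l_{\geq t}$ consists of the rows of $\l$ of length at least $t$. We obtain $\l_\lt$ by erasing the first $t-1$ columns of $\l$, and $\l_\rt$ by lengthening each nonempty row by $t-1$. These operations apply to sets of diagrams elementwise. For $\l\in H_r$ and $1\leq j\leq r$ put
\[
\gamma_j(\l)=|\l_{\leftarrow j}|,\qquad h_j(\l)=\frac{\gamma_j(\l)}{r-j+1},
\]
and let $\gamma_j(\Sigma)$ and $h_j(\Sigma)$ be the minima of these functions on $\Sigma$.
\end{notation}

Comparing rows shows that
\begin{equation}\label{eq: adjoint}
\l\supseteq\nu_\rt\iff\l_\lt\supseteq\nu,\qquad\text{and}\qquad(\l_\lt)_\rt=\l_{\geq t}.
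\end{equation}
The number $h_j(\l)$ is the average height of columns $j,\ldots,r$. Column heights weakly decrease, so
\begin{equation}\label{eq: heights}
h_1(\l)\geq\cdots\geq h_r(\l),\qquad\text{and hence}\qquad h_1(\Sigma)\geq\cdots\geq h_r(\Sigma).
\end{equation}

\subsection{Schur functors and isotypic ideals}

Write $S_\s$ for the Schur functor of $\s^\vee$, so that $S_{(j)}=\bigwedge^j$. The modules $S_\s(\kk^q)$ with $\s\in H_q$ are the distinct irreducible polynomial representations of $\GL_q(\kk)$, and $S_\s(\kk^q)=0$ for $\s\notin H_q$. We use three standard decompositions; see \cite[\S6.1]{FH} and \cite[\S2.3]{Wey}. The first two are isomorphisms of functors.

\emph{Tensor products.} The functor $S_{\s^{(1)}}\otimes\cdots\otimes S_{\s^{(m)}}$ is the direct sum of the $S_\l$, with multiplicities $c^{\l^\vee}_{{\s^{(1)}}^\vee,\ldots,{\s^{(m)}}^\vee}$. By Pieri's rule, the summands of $S_\s\otimes S_{(1)}$ are indexed by the diagrams obtained by adding one box to $\s$.

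\emph{Branching.} The functor $V\mapsto S_\s(\kk\oplus V)$ is the direct sum of the $S_\mu$, where $\mu$ runs over the diagrams obtained by removing at most one box from each row of $\s$.

\emph{Cauchy's formula.} We have $R=\bigoplus_{\s\in H_r}M_\s$, where the $M_\s\cong S_\s(\kk^r)^*\otimes S_\s(\kk^n)$ are pairwise nonisomorphic irreducible $G$-modules. The module $M_\s$ lies in degree $|\s|$ and contains the highest weight vector
\[
K_\s=\Delta_{\s_1}\Delta_{\s_2}\cdots,
\]
where $\Delta_j$ is the upper left $j\times j$ minor of $X$ \cite[\S3]{DEP}.

Consequently a $G$-stable subspace of $R$ is the sum of the $M_\s$ that it contains, and it contains $M_\s$ if and only if it contains $K_\s$. We set $I_\s=RM_\s$. For $\s\notin H_r$ we set $M_\s=I_\s=0$, so that diagrams which are too wide contribute nothing to the sums in part (1) of the main theorem.

\subsection{Symbolic powers and Rees valuations}

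If $J$ is an invariant ideal, then so is $JR_{D_t}\cap R$, because $G$ preserves $D_t$. Since $I^{(a)_t}I^{(b)_t}\subseteq I^{(a+b)_t}$, the sequence $\alpha(I^{(m)_t})$ is subadditive. By Fekete's lemma the limit $\widehat\alpha^t(I)$ exists and equals $\inf_m\alpha(I^{(m)_t})/m$.

The \emph{$D_j$-adic order} is the valuation $v_j$ for which $v_j(f)\geq e$ means $f\in D_j^eR_{D_j}$. For a valuation $v$, let $v(I)$ be its minimum on $I$. We need two facts about integral closures of powers of a nonzero proper ideal $I\subset R$; see \cite[Chapters 9, 10 and 13]{HS}.
\begin{enumerate}
\item[(R1)] An element $f\in R$ lies in $\overline{I^b}$ if and only if $v(f)\geq b\,v(I)$ for every Rees valuation $v$ of $I$. This is the defining property of Rees valuations.
\item[(R2)] There is an integer $c\geq0$ with $\overline{I^{b+c}}\subseteq I^b$ for all $b$. This follows from finiteness of the normalization of $R[IT]$, or from the Brian\c{c}on--Skoda theorem.
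\end{enumerate}

\section{Symbolic Powers via Restriction}\label{s: symbolic}

\subsection{Ordinary powers}

We view $R$ as the ring of polynomial functions on $\Hom(\kk^n,\kk^r)$.

\begin{definition}
For a finite direct sum $F$ of Schur functors, let $\langle F\rangle\subset R$ be the span of the entries of the matrix $F(X)$, that is, of the functions
\[
x\longmapsto\phi\big(F(x)u\big),\qquad u\in F(\kk^n),\quad\phi\in F(\kk^r)^*.
\]
\end{definition}

This space depends only on the isomorphism class of $F$. The entries of a block diagonal matrix and of a Kronecker product give
\begin{equation}\label{eq: coefficients}
\langle F\oplus F'\rangle=\langle F\rangle+\langle F'\rangle,\qquad\langle F\otimes F'\rangle=\langle F\rangle\langle F'\rangle.
\end{equation}
For $\s\in H_r$, the space $\langle S_\s\rangle$ is a nonzero equivariant image of $S_\s(\kk^r)^*\otimes S_\s(\kk^n)$, so $\langle S_\s\rangle=M_\s$. For $\s\notin H_r$ both sides vanish. In particular $D_t=I_{(t)}$. These remarks already yield the following results of \cite{DEP} and \cite{Whi}.

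\begin{lemma}\label{lem: powers}
Let $\Sigma\subseteq H_r$.
\begin{enumerate}
\item For $\l\in H_r$, we have $M_\l\subseteq I_\Sigma$ if and only if $\l\supseteq\s$ for some $\s\in\Sigma$.
\item For $m\geq1$, we have $I_\Sigma^m=\sum_{\l\in\Lambda_m(\Sigma)}I_\l$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq: coefficients}, the product $M_{\s^{(1)}}\cdots M_{\s^{(m)}}$ is the sum of those $M_\l$ for which $S_\l$ occurs in $S_{\s^{(1)}}\otimes\cdots\otimes S_{\s^{(m)}}$. This proves (2). The variables span $M_{(1)}$, so Pieri's rule gives $I_\s=\sum_{k\geq0}M_\s M_{(1)}^k=\bigoplus_{\l\supseteq\s}M_\l$. This proves (1).
\end{proof}

\subsection{Restriction to a smaller matrix}

\begin{notation}
Put $q=r-t+1$ and let $Y$ be a generic $q\times(n-t+1)$ matrix. We write $M_\nu(Y)$, $K_\nu(Y)$ and $I_\nu(Y)$ for the analogues in $\kk[Y]$ of $M_\nu$, $K_\nu$ and $I_\nu$. Define a surjective homomorphism
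\[
\pi\colon R\longrightarrow\kk[Y],\qquad X\longmapsto\begin{pmatrix}1_{t-1}&0\\0&Y\end{pmatrix}.
\]
Evaluating the minors $\Delta_j$ shows that $\pi(K_\l)=K_{\l_\lt}(Y)$.
\end{notation}

\begin{lemma}\label{lem: restriction}
For $\Sigma\subseteq H_r$ we have $\pi(I_\Sigma)=I_{\Sigma_\lt}(Y)$.
\end{lemma}

\begin{proof}
Let $\s\in H_r$. The space $\pi(M_\s)$ is spanned by the entries of $S_\s(1_{t-1}\oplus Y)$. Applying the branching rule $t-1$ times, we write the functor $V\mapsto S_\s(\kk^{t-1}\oplus V)$ as a direct sum of functors $S_\mu$. Every $\mu$ that occurs contains $\s_\lt$, and $\s_\lt$ itself occurs. By \eqref{eq: coefficients}, $\pi(M_\s)$ is the sum of these $M_\mu(Y)$. By Lemma~\ref{lem: powers}(1), it generates $I_{\s_\lt}(Y)$. Now sum over $\s\in\Sigma$.
\end{proof}

\subsection{Generalized symbolic powers}

The rest of the paper rests on the next statement.

\begin{theorem}\label{thm: criterion}
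Let $J\subseteq R$ be a nonzero invariant ideal and let $J'=JR_{D_t}\cap R$. For $\l\in H_r$,
\begin{equation}\label{eq: criterion}
M_\l\subseteq J'\iff M_{\l_\lt}(Y)\subseteq\pi(J).
\end{equation}
Consequently, whenever $\pi(J)=\sum_{\nu\in\Omega}I_\nu(Y)$, we have $J'=\sum_{\nu\in\Omega}I_{\nu_\rt}$.
\end{theorem}

\begin{proof}
Since $J'$ is finitely generated, some element outside the prime $D_t$ multiplies $J'$ into $J$. Thus the invariant ideal $J:J'$ contains some $M_\tau\not\subseteq D_t=I_{(t)}$. All rows of $\tau$ are then shorter than $t$, so $\pi(K_\tau)=1$. From $K_\tau J'\subseteq J$ we get $\pi(J')\subseteq\pi(J)$. Hence, if $M_\l\subseteq J'$, then $\pi(J)$ contains $\pi(K_\l)=K_{\l_\lt}(Y)$. As $\pi(J)$ is invariant by Lemma~\ref{lem: restriction}, it contains $M_{\l_\lt}(Y)$.

Conversely, write $J=I_\Sigma$ and suppose that $M_{\l_\lt}(Y)\subseteq\pi(J)$. By Lemmas~\ref{lem: restriction} and \ref{lem: powers}(1), $\l_\lt\supseteq\s_\lt$ for some $\s\in\Sigma$. By \eqref{eq: adjoint} this says $\l\supseteq\s_{\geq t}$. Now $K_\s\in J$ is the product of $K_{\s_{\geq t}}$ with minors of size less than $t$, and these minors lie outside $D_t$. So $K_{\s_{\geq t}}\in J'$, and therefore $M_\l\subseteq I_{\s_{\geq t}}\subseteq J'$.

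Finally, if $\pi(J)=\sum_{\nu\in\Omega}I_\nu(Y)$, the right side of \eqref{eq: criterion} says that $\l_\lt\supseteq\nu$ for some $\nu\in\Omega$. By \eqref{eq: adjoint} this is the condition $\l\supseteq\nu_\rt$, and Lemma~\ref{lem: powers}(1) gives the formula for $J'$.
\end{proof}

Taking $J=I_\Sigma$ and $\Omega=\Sigma_\lt$ recovers Raicu's formula
\begin{equation}\label{eq: Raicu}
I_\Sigma R_{D_t}\cap R=\sum_{\s\in\Sigma}I_{\s_{\geq t}}.
\end{equation}

\begin{corollary}\label{cor: formula}
For nonempty $\Sigma\subseteq H_r$ and $m\geq1$,
\[
I_\Sigma^{(m)_t}=\sum_{\l\in\Lambda_m(\Sigma)}I_{\l_{\geq t}}=\sum_{\l\in\Lambda_m(\Sigma_\lt)}I_{\l_\rt}.
\]
\end{corollary}

\begin{proof}
The first formula is \eqref{eq: Raicu} applied to the ideal $I_\Sigma^m=\sum_{\l\in\Lambda_m(\Sigma)}I_\l$. The second is Theorem~\ref{thm: criterion} for the same ideal, since $\pi(I_\Sigma^m)=I_{\Sigma_\lt}(Y)^m=\sum_{\l\in\Lambda_m(\Sigma_\lt)}I_\l(Y)$.
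\end{proof}

\begin{example}\label{ex: order}
Take $t=j$ and $J=D_j^e$. Then $\pi(J)$ is the $e$-th power of the ideal generated by the entries of $Y$. So \eqref{eq: criterion} says that $M_\l\subseteq D_j^eR_{D_j}$ if and only if $\gamma_j(\l)\geq e$, as in \cite[Theorem 7.1]{DEP}. In other words, the minimum of $v_j$ on $M_\l$ is $\gamma_j(\l)$, and hence $v_j(I_\Sigma)=\gamma_j(\Sigma)$.
\end{example}

\section{Asymptotic Invariants}\label{s: asymptotic}

In this section $I=I_\Sigma$ with $\Sigma\subseteq H_r$ nonempty. One inequality bounds the Waldschmidt constant from below and the asymptotic resurgence from above.

\begin{lemma}\label{lem: bound}
If $\l\in H_r$ and $M_\l\subseteq I^{(m)_t}$, then $h_j(\l)\geq m\,h_{\max\{j,t\}}(\Sigma)$ for $1\leq j\leq r$.
\end{lemma}

\begin{proof}
By \eqref{eq: criterion}, the space $M_{\l_\lt}(Y)$, of degree $\gamma_t(\l)$, lies in $I_{\Sigma_\lt}(Y)^m$. This ideal has initial degree $m\gamma_t(\Sigma)$, which proves the case $j=t$. The case $j<t$ follows from \eqref{eq: heights}. If $j>t$, then $D_j\subseteq D_t$ gives $I^{(m)_t}\subseteq I^{(m)_j}$, and the first case applies with $j$ in place of $t$.
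\end{proof}

\begin{theorem}\label{thm: Waldschmidt}
We have $\displaystyle\widehat\alpha^t(I)=r\,h_t(\Sigma)=\frac{r\,\gamma_t(\Sigma)}{r-t+1}$.
\end{theorem}

\begin{proof}
\emph{Lower bound.} By Lemma~\ref{lem: bound}, each $M_\l\subseteq I^{(m)_t}$ has degree $|\l|=r\,h_1(\l)\geq mr\,h_t(\Sigma)$.

\emph{Upper bound.} Choose $\nu\in\Sigma_\lt$ with $|\nu|=\gamma_t(\Sigma)$, and put $V=S_\nu(\kk^q)$ and $d=\dim V\geq1$. Then $\bigwedge^dV$ is a one-dimensional summand of $V^{\otimes d}$. It is therefore a power of the determinant, $\det^N=S_{(q^N)}(\kk^q)$, where $(q^N)$ has $N$ rows of length $q$. Comparing degrees gives $qN=d|\nu|$. Thus $(q^N)\in\Lambda_d(\Sigma_\lt)$. Since $(q^N)_\rt=(r^N)$, Corollary~\ref{cor: formula} gives $\Delta_r^N\in I^{(d)_t}$. Hence
\[
\widehat\alpha^t(I)\leq\frac{rN}{d}=\frac{r|\nu|}{q}=r\,h_t(\Sigma).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm: resurgence}
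Suppose that $\gamma_t(\Sigma)>0$ and that the Rees valuations of $I$ are among $v_1,\ldots,v_r$. Then
\[
\widehat\rho(I^{(\bullet)_t},I^\bullet)=\frac{h_1(\Sigma)}{h_t(\Sigma)}=\frac{(r-t+1)\gamma_1(\Sigma)}{r\,\gamma_t(\Sigma)}.
\]
\end{theorem}

\begin{proof}
Put $\theta=h_1(\Sigma)/h_t(\Sigma)$. By Theorem~\ref{thm: Waldschmidt}, $\theta=\alpha(I)/\widehat\alpha^t(I)$.

\emph{Lower bound.} If $a/b<\theta$, then $\alpha(I^{(ak)_t})/k$ tends to $a\,\widehat\alpha^t(I)<b\,\alpha(I)=\alpha(I^{bk})/k$. So $I^{(ak)_t}\not\subseteq I^{bk}$ for $k\gg0$.

\emph{Upper bound.} By \eqref{eq: heights} we have $\theta\geq1$ and $\theta\,h_t(\Sigma)\geq h_j(\Sigma)$. Hence $\theta\,h_{\max\{j,t\}}(\Sigma)\geq h_j(\Sigma)$ for every $j$. Suppose that $m\geq\theta e$ and $M_\l\subseteq I^{(m)_t}$. Lemma~\ref{lem: bound} gives $h_j(\l)\geq e\,h_j(\Sigma)$, that is, $\gamma_j(\l)\geq e\,\gamma_j(\Sigma)$, for every $j$. By Example~\ref{ex: order} and (R1), we conclude that
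\[
I^{(m)_t}\subseteq\overline{I^e}\qquad\text{whenever }m\geq\theta e.
\]
Now let $a/b>\theta$ and take $c$ as in (R2). For $k\gg0$ we have $ak\geq\theta(bk+c)$, so $I^{(ak)_t}\subseteq\overline{I^{bk+c}}\subseteq I^{bk}$.
\end{proof}

\section{Finite Generation of Symbolic Rees Algebras}\label{s: Rees}

Let $\l\sqcup\mu$ be the diagram whose rows are those of $\l$ together with those of $\mu$. This operation makes $H_r$ a commutative semigroup, and
\begin{equation}\label{eq: additive}
K_{\l\sqcup\mu}=K_\l K_\mu,\qquad(\l\sqcup\mu)_{\geq t}=\l_{\geq t}\sqcup\mu_{\geq t}.
\end{equation}

Two more classical facts are needed. The first is Hilbert's theorem: if $\GL_n(\kk)$ acts rationally on a finitely generated $\kk$-algebra, then the invariants form a finitely generated algebra \cite[Theorem 1.1]{MFK}. The second is Deruyts' construction \cite[\S8.1]{Ful}. Call a minor of $X$ \emph{initial} if it uses rows $1,\ldots,j$ for some $j$. For $\l\in H_r$, the span $B_\l$ of the products of initial minors of sizes $\l_1,\l_2,\ldots$ is isomorphic to $S_\l(\kk^n)$ as a $\GL_n(\kk)$-module.

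\begin{lemma}\label{lem: semigroup}
For an invariant ideal $I$, the set $\Gamma=\{(m,\l)\in\NN\times H_r : M_\l\subseteq I^m\}$ has a finite subset of which every element of $\Gamma$ is a sum, with repetitions allowed.
\end{lemma}

\begin{proof}
The algebra $B$ generated by the initial minors is $\bigoplus_{\l\in H_r}B_\l$, and $B_\l B_\mu=B_{\l\sqcup\mu}$. Twist the action of $\GL_n(\kk)$ on $B$ by $g\mapsto(g^{\mathsf T})^{-1}$, so that $B_\l$ becomes $S_\l(\kk^n)^*$. By Hilbert's theorem, the algebra
\[
A=\big(R[IT]\otimes_\kk B\big)^{\GL_n(\kk)}
\]
is finitely generated. It is graded by $\NN\times H_r$, with $A_{(m,\l)}\cong\Hom_{\GL_n(\kk)}(S_\l(\kk^n),I^m)$. By Cauchy's formula, this piece is nonzero exactly when $(m,\l)\in\Gamma$. The degrees of finitely many nonzero homogeneous generators of $A$ therefore form the required subset.
\end{proof}

\begin{theorem}\label{thm: Rees}
For every nonzero invariant ideal $I$ and $1\leq t\leq r$, the $R$-algebra $\mathcal R_s^t(I)$ is finitely generated, hence Noetherian.
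\end{theorem}

\begin{proof}
Applying \eqref{eq: Raicu} to each power $I^m$ gives
\[
\mathcal R_s^t(I)=\sum_{(m,\l)\in\Gamma}I_{\l_{\geq t}}T^m.
\]
Let $C$ be the $R$-subalgebra generated by the spaces $M_{\l_{\geq t}}T^m$, where $(m,\l)$ runs over the finite subset in Lemma~\ref{lem: semigroup}. It is finitely generated and $G$-stable. By \eqref{eq: additive}, the map $(m,\l)\mapsto K_{\l_{\geq t}}T^m$ turns sums into products, so $C$ contains $K_{\l_{\geq t}}T^m$ for every $(m,\l)\in\Gamma$. Being a $G$-stable $R$-module, $C$ then contains $I_{\l_{\geq t}}T^m$. Thus $C=\mathcal R_s^t(I)$.
\end{proof}

\begin{thebibliography}{BMMSS}

\bibitem[BH]{BH} C.~Bocci and B.~Harbourne, \emph{Comparing powers and symbolic powers of ideals}, J. Algebraic Geom. \textbf{19} (2010), 399--417.

\bibitem[BMMSS]{BMMSS} S.~Bisui, A.~Maithani, K.~Mohana Sundaram, A.~Seceleanu and S.~Stern, \emph{Symbolic powers and asymptotic invariants of invariant ideals in determinantal rings}, arXiv:2611.19607.

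\bibitem[BS]{BS} S.~Bisui and A.~Seceleanu, \emph{Symbolic powers and asymptotic invariants of GL-invariant ideals}, arXiv:2609.03131.

\bibitem[DEP]{DEP} C.~De Concini, D.~Eisenbud and C.~Procesi, \emph{Young diagrams and determinantal varieties}, Invent. Math. \textbf{56} (1980), 129--165.

\bibitem[DFMS]{DFMS} M.~DiPasquale, C.~Francisco, J.~Mermin and J.~Schweig, \emph{Asymptotic resurgence via integral closures}, Trans. Amer. Math. Soc. \textbf{372} (2019), 6655--6676.

\bibitem[FH]{FH} W.~Fulton and J.~Harris, \emph{Representation Theory: A First Course}, Springer, 1991.

\bibitem[Ful]{Ful} W.~Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.

\bibitem[GH]{GH} W.~Graham and M.~Hunziker, \emph{Multiplication of polynomials on Hermitian symmetric spaces and Littlewood--Richardson coefficients}, Canad. J. Math. \textbf{61} (2009), 351--372.

\bibitem[GHV]{GHV} E.~Guardo, B.~Harbourne and A.~Van Tuyl, \emph{Asymptotic resurgences for ideals of positive dimensional subschemes of projective space}, Adv. Math. \textbf{246} (2013), 114--127.

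\bibitem[Gro]{Gro} F.~Grosshans, \emph{The invariants of unipotent radicals of parabolic subgroups}, Invent. Math. \textbf{73} (1983), 1--9.

\bibitem[Had]{Had} D\v{z}.~Had\v{z}iev, \emph{Some questions in the theory of vector invariants}, Math. USSR Sbornik \textbf{1} (1967), 383--396.

\bibitem[HKNN]{HKNN} T.~H.~H\`a, A.~Kumar, H.~D.~Nguyen and T.~T.~Nguyen, \emph{Resurgence number of graded families of ideals}, arXiv preprint, 2023.

\bibitem[HS]{HS} C.~Huneke and I.~Swanson, \emph{Integral Closure of Ideals, Rings, and Modules}, Cambridge University Press, 2006.

\bibitem[MFK]{MFK} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric Invariant Theory}, third edition, Springer, 1994.

\bibitem[Rai]{Rai} C.~Raicu, \emph{Regularity and cohomology of determinantal thickenings}, Proc. Lond. Math. Soc. \textbf{116} (2018), 248--280; arXiv:1611.00415.

\bibitem[Tim]{Tim} D.~A.~Timashev, \emph{Equivariant compactifications of reductive groups}, Sb. Math. \textbf{194} (2003), 589--616; arXiv:math/0207034.

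\bibitem[Wey]{Wey} J.~Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge University Press, 2003.

\bibitem[Whi]{Whi} K.~Whitehead, Ph.D. thesis, Theorem 7.2, as quoted in \cite[\S3]{BS}.

\end{thebibliography}

\end{document}
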